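\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}

\newcommand{\NC}{\mathrm{NC}^0}
\newcommand{\CC}{\mathrm{CC}^0}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\Gr}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Sol}{\mathbf{Sol}}
\newcommand{\DS}{\mathbf{DS}}
\newcommand{\DG}{\mathbf{DG}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lej}{\leq_{\mathcal{J}}}

\title{Constant-Depth Proof Systems for Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A language has an $\NC$ proof system if its words of each length form the range of a map in which every output letter reads a bounded number of input bits. Beyersdorff et al.\ asked which regular languages have this property. We give a necessary condition and a sufficient condition, both decidable and valid for all regular languages. They differ only in that the first refers to finite nilpotent groups and the second to all finite groups. We obtain an exact, decidable characterization for a class that contains the commutative regular languages, the languages of dot-depth one and those of two-variable logic, and we refute a conjecture of Krebs, Limaye, Mahajan and Sreenivasaiah. We do not close the gap in general. We prove that the correctness of our characterization on one further class is equivalent to the open conjecture $\AND \notin \CC$.
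\end{abstract}

\section{Introduction}

A proof system for a language is a function whose range is that language. Beyersdorff et al.\ \cite{BDK} began the study of proof systems computed by circuits of constant depth and bounded fan-in. Such a circuit cannot tell whether its input is a correct proof, but it must still turn every input into a word of the language. This is a serious restriction even for regular languages: the binary words with at least one $1$ have an $\NC$ proof system, and those with exactly one $1$ do not.

The problem of characterizing the regular languages with $\NC$ proof systems was posed in \cite{BDK}. That article gives proof systems for the languages of strongly connected automata and of strict star-free expressions, and lower bounds for some counting languages. Krebs, Limaye, Mahajan and Sreenivasaiah \cite{KLMS} showed that depth $O(\log\log n)$ suffices for every regular language. They asked whether constant depth is a decidable property, and conjectured that it holds exactly for the finite unions of languages $uKv$, where $u,v$ are words and $K$ has a strongly connected automaton. Later lower bounds, such as those of \cite{FLRS}, concern symmetric languages. We know of no earlier necessary condition that applies to an arbitrary regular language.

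Our criterion says that a proof system needs a way to report errors. A word may contain a factor whose position must be guessed, and a false proof can then produce extra copies of this factor. The language must tolerate the insertion of an element that absorbs the copies. The inserted element must also lie in a \emph{kernel}, which means that it can be made invisible to certain finite groups.

In Section~\ref{sec:Insertion} we prove that this insertion condition is necessary when the groups are nilpotent, and sufficient when they are arbitrary (Theorem~\ref{thm:General}). In Section~\ref{sec:Exact} we derive an exact, decidable characterization under a structural assumption on the semigroup of the language (Theorem~\ref{thm:Exact}), and a counterexample to the conjecture above.

The problem for all regular languages remains open, and Section~\ref{sec:Solvable} shows that it contains a classical problem of circuit complexity. For each finite group $G$ there is a simple regular language which has an $\NC$ proof system if and only if $\AND$ has programs of polynomial length and bounded locality over $G$. Our characterization extends to a natural class containing these languages if and only if $\AND\notin\CC$ (Theorem~\ref{thm:CC}). This conjecture goes back to \cite{BST}; see \cite{KS} for its present state. As in \cite{BDK,KLMS}, the fan-out of input bits is unrestricted. Example~\ref{ex:Fanout} shows that this affects the answer.

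Several of our techniques have earlier sources. The local repair of a guessed run inside a strongly connected component is from \cite{BDK}, and an example in \cite{KLMS} reports errors in a separate half of the word. Salo and T\"orm\"a \cite{ST} use idempotent factors, found by Ramsey's theorem, as the places where local choices are reconciled. Sunflowers are used for locality lower bounds in \cite{FLRS}. The graph of idempotents is familiar from Tilson's delay theorem \cite{Ti}, and the treatment of regular kernel elements by injective congruences is due to Rhodes and Tilson \cite{RT}.

\section{Definitions and Notation}

\subsection{Proof Systems and Programs}

Let $A$ be a finite alphabet. A map $\{0,1\}^m\to A^n$ is \emph{$d$-local} if each output letter depends on at most $d$ input bits. A language $L\subset A^*$ has an \emph{$\NC$ proof system} if, for some $d$, every nonempty set $L\cap A^n$ is the range of a $d$-local map. No uniformity is assumed. We may let inputs take values in sets of bounded size. A union of boundedly many ranges of $d$-local maps is again the range of a map of bounded locality, since one more input can select the map to be used.

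For a word $w$ whose letters are elements of a semigroup $S$, we write $[w]$ for its product. A \emph{program} over $S$ in $N$ variables is a nonempty sequence $\pi=(I_1,\ldots,I_\ell)$ of \emph{instructions} $I_t:\{0,1\}^N\to S$. Its \emph{value} at $z$ is $\pi(z)=I_1(z)\cdots I_\ell(z)$. It is \emph{$d$-local} if every instruction depends on at most $d$ variables, and \emph{quiet} at an idempotent $f$ if $I_t(0)=f$ for all $t$. An \emph{efficient family} has one program for each $N\geq1$, with bounded locality and length polynomial in $N$. We omit the index $N$.

The class $\CC$ consists of the languages with circuits of constant depth and polynomial size built from $\mathrm{MOD}_m$ gates, for some fixed $m$.

\subsection{Semigroups}

All semigroups and groups are finite, except for free ones. Our reference is \cite{Al}. We write $a\lej b$ if $a\in S^1bS^1$, and use Green's relations $\J$, $\R$ and $\mathcal{L}$. An element $a$ is \emph{regular} if $a\in aSa$. We need the following standard facts.
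\begin{itemize}
\item If $ab \mathrel{\J} a$, then $ab\mathrel{\R}a$. If $ba\mathrel{\J}a$, then $ba\mathrel{\mathcal{L}}a$.
\item If $a$, $b$ and $ab$ lie in one $\J$-class, then all elements of that class are regular.
\end{itemize}
The \emph{local monoids} of $S$ are the monoids $fSf$ with $f$ idempotent. On $fSf$, the relation $\lej$ is the same whether it is computed in $fSf$ or in $S$.

A monoid is in $\DS$ if its regular $\J$-classes are subsemigroups. Equivalently, for each idempotent $k$, the set $\{a \mid k\lej a\}$ is closed under products. A monoid is in $\DG$ if its regular $\J$-classes are groups.

We write $\Gr$, $\Sol$ and $\Nil$ for the classes of all, solvable and nilpotent groups. The \emph{perfect core} of a group is the last term of its derived series.

\section{Preliminary Results}

\subsection{The Stable Semigroup}

Let $\eta:A^*\to M$ be a morphism to a finite monoid that recognizes $L$, for instance the syntactic morphism. Choose $k\geq1$ with $\eta(A^k)=\eta(A^{2k})$. Then $S=\eta(A^k)$ is the \emph{stable semigroup}, and $SS=S$. The \emph{accepting sets} of $L$ are
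\[ P_r=\{s\in S\mid s\,\eta(r)\in\eta(L)\},\qquad r\in A^*,\ |r|<k. \]
For $P\subset S$, let $W(P)=\{w\in S^+\mid [w]\in P\}$, a language over the alphabet $S$.

\begin{lemma}
\label{lem:Stable}
The language $L$ has an $\NC$ proof system if and only if $W(P)$ has one for each accepting set $P$.
\end{lemma}

\begin{proof}
Take a $d$-local map onto $L\cap A^{kn+|r|}$. Its last $|r|$ outputs read at most $kd$ bits. Fix these bits in each of the ways that give the suffix $r$, and apply $\eta$ to the $n$ blocks of length $k$. The union of the resulting ranges consists of the words of length $n$ in $W(P_r)$.

Conversely, generate a word of $W(P_r)$, and let a new input for each letter choose a preimage in $A^k$. Append $r$, and take the union over all $r$ of the appropriate length.
\end{proof}

From now on, $S$ is a semigroup with $SS=S$, and $P\subset S$.

\begin{lemma}
\label{lem:Idempotents}
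\begin{enumerate}
\item Every word over $S$ of length greater than $|S|$ has a nonempty prefix $w$ with $|w|\leq|S|$ and $[w]e=[w]$ for some idempotent $e$. The symmetric statement holds for suffixes.
\item Every $a\in S$ can be written as $\lambda(a)\rho(a)$, where $\lambda(a)\in S\varepsilon(a)$ and $\rho(a)\in\varepsilon(a)S$ for an idempotent $\varepsilon(a)$. For idempotent $a$ we take $\lambda(a)=\rho(a)=\varepsilon(a)=a$.
\item There is a constant $c_S$ such that every word of length $c_S$ over $S$ has three consecutive nonempty factors with the same idempotent product.
\end{enumerate}
\end{lemma}

\begin{proof}
Two of the first $|S|+1$ nonempty prefixes have the same product. The idempotent power of the factor between them gives (1). For (2), write $a$ as a product of $|S|+1$ elements and apply (1). For (3), color each pair of cut points by the product between them, and use Ramsey's theorem to find four points with all pairs of one color.
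\end{proof}

\subsection{Programs over Groups and Position Codes}

The next two lemmas are essentially known. The first combines arguments of \cite{BST} and \cite{BBR}, and the second is the commutator construction of \cite{MR,Ba}.

\begin{lemma}
\label{lem:Nilpotent}
For every nilpotent group $G$ and every $d$, there is $N$ such that each $d$-local program $\pi$ over $G$ in $N$ variables satisfies $\pi(z)=\pi(0)$ for some $z\neq0$.
\end{lemma}

\begin{proof}
The group $G$ is a product of $p$-groups, each of which embeds in a group of unitriangular matrices of dimension at most $|G|$ over $\mathbb{F}_p$. An entry of a product of such matrices is a sum of products of fewer than $|G|$ entries of the factors. Thus $\pi(z)$ is determined by boundedly many multilinear polynomials of degree at most $D=d|G|$, over fields $\mathbb{F}_p$ with $p$ dividing $|G|$.

For large $N$, Ramsey's theorem gives $t=|G|\,D!$ variables on which, in each polynomial, the coefficient of a monomial depends only on its degree. Set exactly these variables to $1$. For $1\leq j\leq D$, the number $\binom{t}{j}=\frac{t}{j}\binom{t-1}{j-1}$ is divisible by $|G|$, so each polynomial takes the same value as at $0$.
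\end{proof}

\begin{lemma}
\label{lem:Perfect}
If $g$ lies in the perfect core of a group, then some efficient family over that group has value $g$ at $0$ and value $1$ elsewhere.
\end{lemma}

\begin{proof}
Write $g$ as a product of boundedly many commutators of elements $a,b$ of the perfect core. For each of them, take the commutator of the program for $a$ on the first half of the variables and the program for $b$ on the second half. Each halving multiplies the length by at most a constant.
\end{proof}

The following lemma lets us guess a position so that only few things can go wrong.

\begin{lemma}
\label{lem:Code}
Fix $j\geq1$. For every $\ell$ there are Boolean functions $\theta_1,\ldots,\theta_\ell$ and $z_1,\ldots,z_N$ of a common input, each reading at most $2j$ bits, with $N=O(\ell^{1/j})$, such that the sequences $(\theta_1,\ldots,\theta_\ell)$ given by inputs with $z=0$ are exactly the nondecreasing ones.
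\end{lemma}

\begin{proof}
Let $b=\lceil(\ell+2)^{1/j}\rceil$. Write a number $t<b^j$ with $j$ digits in base $b$. Encode each digit $\delta$ by the truth values of $\delta\leq a$ for $0\leq a\leq b-2$. The valid codes of a digit are the nondecreasing strings. Let the bits $z$ indicate all occurrences of $10$ within the $j$ strings. On valid codes, the truth value of $t\leq i$ is a function of at most two bits of each string. Let $\theta_i$ be this function, extended arbitrarily to all values of those bits.
\end{proof}

\section{The Insertion Condition}
\label{sec:Insertion}

\subsection{Kernels}

The \emph{graph of idempotents} of $S$ has the idempotents as vertices, and an edge $(e,s,f)$ from $e$ to $f$ for each $s\in eSf$. The \emph{value} of a nonempty path is the product of its middle components. If the edges are labeled by elements of a group, the \emph{label} of a path is the product of the labels of its edges.

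\begin{definition}
Let $\HH$ be a class of groups and $f$ an idempotent. The \emph{kernel} $K_\HH(f)$ is the set of $u\in fSf$ with the following property: for every labeling of the edges by a group in $\HH$, some closed path at $f$ has value $u$ and label $1$.
\end{definition}

The kernel is closed under products, by concatenation of paths. It contains $f$, since the loop $(f,f,f)$ can be repeated until its label is $1$. Enlarging $\HH$ can only shrink it.

\begin{definition}
A \emph{$P$-factorization} is a tuple $(x,e,s,f,y)$ of elements of $S$ such that $e$ and $f$ are idempotent, $s\in eSf$ and $xsy\in P$. The set $P$ satisfies the \emph{$\HH$-insertion condition} if for every $P$-factorization there are $u\in K_\HH(f)$ and $v\in K_\HH(e)$ with
\[ u\lej s,\qquad v\lej s,\qquad xsuy\in P,\qquad xvsy\in P. \]
\end{definition}

The closed paths at $f$ with value $u$ form a regular language over the set of edges. For a finite class $\HH$, the condition can therefore be decided by trying all labelings. For $\HH=\Gr$ or $\HH=\Nil$, we have $u\in K_\HH(f)$ exactly when $1$ lies in the closure of this language in the pro-$\HH$ topology of the free group. Membership in the closure of a regular language is decidable, by \cite{PR,RZ} for $\Gr$ and by \cite{ASS} for $\Nil$. So these two conditions are decidable too.

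\subsection{Necessity}

We first extract programs from a proof system by mixing the proofs of different words.

\begin{lemma}
\label{lem:Hybrid}
Suppose that $W(P)$ has a $d$-local proof system, and let $(x,e,s,f,y)$ be a $P$-factorization. For every $N$ there are $d$-local programs $\alpha$ and $\beta$ in $N$ variables, quiet at $e$ and $f$ respectively, such that $v(z)=e\alpha(z)e$ and $u(z)=f\beta(z)f$ satisfy
\[ x\,v(z)\,s\,u(z)\,y\in P \text{ for all } z,\qquad u(z)\lej s\text{ for all } z\neq0. \]
In addition, we may require either one of the following:
\begin{enumerate}
\item the lengths of $\alpha$ and $\beta$ are polynomial in $N$;
\item $v(z)=e$ for all $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map for length $n$. For $1\leq i\leq n-4$, choose an input $p_i$ that produces the word $x\,e^i\,s\,f^{n-i-3}\,y$. Let $B_i$ be the set of bits read by position $i+2$, which carries the letter $s$. Call a set $T$ of indices \emph{compatible} if all intersections $B_i\cap B_{i'}$ with $i\neq i'$ in $T$ equal one set $C$, and all $p_i$ with $i\in T$ agree on $C$.

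Let $T$ be compatible with least element $i_0$. Let $\Pi$ be a set of positions containing $1$, $2$, $i_0+2$, $n-1$ and $n$, and suppose that
\begin{equation}
\label{eq:Large}
|T|>N+d|\Pi|.
\end{equation}
The sets $B_i\setminus C$ are pairwise disjoint. Hence there are $N$ further indices $i_1,\ldots,i_N\in T$ such that no position of $\Pi$ reads a bit of any $B_{i_k}\setminus C$. Form an input $p(z)$ from $p_{i_0}$ by copying the values of $p_{i_k}$ on $B_{i_k}\setminus C$ whenever $z_k=1$.

Each output letter now depends on at most $d$ variables. The letters in $\Pi$ are constant, and position $i_k+2$ carries $s$ if $z_k=1$. Let $\alpha$ consist of the positions $2,\ldots,i_0+1$, and $\beta$ of the positions $i_0+3,\ldots,n-1$. These programs satisfy the two displayed relations. It remains to arrange~\eqref{eq:Large}.

For (1), let $\Pi$ contain only the five required positions. Either one set occurs at least $\sqrt{n-4}$ times among the $B_i$, or there are at least $\sqrt{n-4}$ distinct sets and the sunflower lemma \cite{ER} applies. There are at most $2^d$ assignments to $C$, so in both cases we get a compatible set of size $\Omega(n^{1/(2d)})$. Thus $n$ can be polynomial in $N$.

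For (2), add all positions up to $i_0+2$ to $\Pi$, so that $|\Pi|=i_0+4$. For each $n$, number the input bits in order of first appearance in $B_1,B_2,\ldots$. There are then finitely many possible lists $(B_i,p_i|_{B_i})_{i\leq m}$ of each length $m$. By K\H{o}nig's lemma, there is an infinite list every finite initial part of which occurs for some $n$. An infinite sequence of sets of bounded size has an infinite subsequence with constant pairwise intersection, so this list has an infinite compatible set. A sufficiently long initial part of that set satisfies~\eqref{eq:Large}.
\end{proof}

\begin{lemma}
\label{lem:Label}
Let $\HH$ be $\Nil$ or $\Sol$, and let $f$ be idempotent. There is $G\in\HH$ with the following property. For every $d$-local program $\beta$ of length $\ell$ that is quiet at $f$, there is a $2d$-local program $\hat\beta$ over $G$ of length $\ell+1$ such that $\hat\beta(z)=\hat\beta(0)$ implies $f\beta(z)f\in K_\HH(f)$.
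\end{lemma}

\begin{proof}
For each element of $fSf$ outside the kernel, choose a labeling that excludes it, and take the direct product of these labelings. Now every closed path at $f$ with label $1$ has its value in the kernel.

Let $a_1,\ldots,a_\ell$ be the values of the instructions of $\beta$ at $z$, and put $a_0=a_{\ell+1}=f$. The edges
\[ \big(\varepsilon(a_t),\ \rho(a_t)\lambda(a_{t+1}),\ \varepsilon(a_{t+1})\big),\qquad 0\leq t\leq\ell, \]
form a closed path at $f$ with value $f\beta(z)f$. Their labels are the instructions of $\hat\beta$. At $z=0$, every edge is the loop $(f,f,f)$. So if $\hat\beta(z)=\hat\beta(0)$, we can append copies of this loop to make the label $1$ without changing the value.
\end{proof}

\begin{proposition}
\label{prop:Necessary}
If $W(P)$ has an $\NC$ proof system, then $P$ satisfies the $\Nil$-insertion condition.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:Hybrid}(2) with $N$ large. By Lemmas~\ref{lem:Label} and~\ref{lem:Nilpotent}, there is $z\neq0$ with $u(z)\in K_\Nil(f)$. This is the required $u$. Reversing all words gives $v$.
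\end{proof}

\subsection{Reporting Errors}

\begin{definition}
An element $u\in fSf$ is an \emph{OR-value at $f$} if some efficient family that is quiet at $f$ has value $u$ at every $z\neq0$.
\end{definition}

Every idempotent $k\in fSf$ is an OR-value: let the $i$th instruction be $k$ if $z_i=1$, and $f$ otherwise. We now find many more.

Fix a regular element $u\in fSf$, and let $R$ be its $\R$-class. If $uu'u=u$, then $k=uu'f$ is an idempotent in $R\cap fSf$. For each idempotent $h$, let
\[ V_h=\{p\in R\mid ph=p\}. \]
Note that $R\subset pS$ for every $p\in V_h$. For $p,q\in V_h$, write $p\equiv_hq$ if some efficient family $\pi$, quiet at $h$, satisfies $p\,\pi(z)=q$ for all $z\neq0$.

\begin{lemma}
\label{lem:Sweep}
Let $p,q\in V_h$, and let $\pi$ be an efficient family, not necessarily quiet, with $p\,\pi(0)=q$. Then $p\equiv_hq$ holds in each of the following cases:
\begin{enumerate}
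\item $q\,\pi(z)=q$ for all $z\neq0$;
\item $p\,\pi(z)=p$ for all $z\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We concatenate $N$ blocks, each as long as $\pi$. If $z_i=0$, all instructions of the $i$th block equal $h$, so the block fixes $p$ and $q$. If $z_i=1$, the block is \emph{active}.

In case (1), an active block $i$ runs $\pi$ on $(z_1,\ldots,z_{i-1},0,\ldots,0)$. The first active block takes $p$ to $q$, and the later ones fix $q$. In case (2), it runs $\pi$ on $(0,\ldots,0,z_{i+1},\ldots,z_N)$. The last active block takes $p$ to $q$, and the earlier ones fix $p$. In both cases the new family is quiet at $h$, and the locality has grown by at most one.
\end{proof}

\begin{lemma}
\label{lem:Congruence}
Each $\equiv_h$ is an equivalence relation. If $(h,a,h')$ is an edge, $p,q\in V_h$ and $pa,qa\in R$, then
\[ p\equiv_hq\iff pa\equiv_{h'}qa. \]
If $k\equiv_fu$, then $u$ is an OR-value at $f$.
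\end{lemma}

\begin{proof}
The constant program $h$ gives reflexivity, and concatenation gives transitivity.

Let $\pi$ witness $q\equiv_hp$, so that $q\,\pi(0)=q$ and $q\,\pi(z)=p$ for $z\neq0$. Choose $c\in S$ with $pc=q$. The family $c\,\pi$ satisfies Lemma~\ref{lem:Sweep}(2), so $p\equiv_hq$. This proves symmetry.

With the same $\pi$, choose instead $c$ with $pac=q$. The family $c\,\pi\,a$ takes $pa$ to $qa$ at $z=0$ and fixes $pa$ elsewhere. Thus $pa\equiv_{h'}qa$ by Lemma~\ref{lem:Sweep}(2).

Conversely, let $\pi$ witness $qa\equiv_{h'}pa$, and choose $c$ with $pac=q$. Since $\pi$ is quiet at $h'$, we have $pa\,\pi(0)\,c=q$. For $z\neq0$ we have $qa\,\pi(z)\,c=pac=q$. So $a\,\pi\,c$ satisfies Lemma~\ref{lem:Sweep}(1), and $p\equiv_hq$.

For the last claim, concatenate the family for the OR-value $k$ with a witness of $k\equiv_fu$.
\end{proof}

\begin{corollary}
\label{cor:Kernel}
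Every regular element $u$ of $K_\Gr(f)$ is an OR-value at $f$.
\end{corollary}

\begin{proof}
Let $\Omega$ be the disjoint union of the sets $V_h/{\equiv_h}$. By Lemma~\ref{lem:Congruence}, an edge $(h,a,h')$ induces a partial injection of $\Omega$, taking the class of $p\in V_h$ to the class of $pa\in V_{h'}$ whenever $pa\in R$. Label each edge by a permutation of $\Omega$ extending this injection.

Some closed path at $f$ has value $u$ and label $1$. Since $ku=u\in R$, multiplying $k$ by the value of any initial part of the path gives an element of $R$. Hence the label of the path takes the class of $k$ to the class of $u$, and $k\equiv_fu$.
\end{proof}

\subsection{Sufficiency}

We will generate a word in three long parts. The outer parts may contain errors, and the middle part reports them by inserting an element that absorbs their effect. The next lemma finds this element.

\begin{lemma}
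\label{lem:Absorb}
Suppose that $P$ satisfies the $\HH$-insertion condition. Let $e,f,g$ be idempotents, $s\in eSf$, $s'\in fSg$ and $x,y\in S$, with $xss'y\in P$. Then there are a regular $u\in K_\HH(f)$ and $t,t'\in S$ such that
\[ xsus'y\in P,\qquad tsu=u=us't'. \]
\end{lemma}

\begin{proof}
Put $u_0=f$. Suppose that $u_i\in K_\HH(f)$ and $xsu_is'y\in P$. The factorization $(x,e,su_i,f,s'y)$ gives $a\in K_\HH(f)$ with $a\lej su_i$ and $xsu_ias'y\in P$. The factorization $(xs,f,u_ias',g,y)$ then gives $b\in K_\HH(f)$ with $b\lej u_ias'$ and $xsbu_ias'y\in P$. Put $u_{i+1}=bu_ia$. We have
\[ u_{i+1}\lej a\lej su_i\lej u_i,\qquad u_{i+1}\lej b\lej u_ias'\lej u_ia\lej u_i. \]
For some $i$ we have $u_{i+1}\mathrel{\J}u_i$, and then all these elements are $\J$-equivalent. Thus $u=u_ia$ is regular and $us'\mathrel{\R}u$. Also $su_i\mathrel{\mathcal{L}}u_i$, whence $su\mathrel{\mathcal{L}}u$. Since $u=fuf$, the multipliers $t,t'$ can be taken in $S$.
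\end{proof}

\begin{lemma}
\label{lem:Side}
Fix idempotents $e,f$, elements $s\in eSf$ and $t\in S$, and $j\geq1$. For every $\ell\geq1$ there is a map, of locality independent of $\ell$, which outputs a word $w$ of length $\ell$ over $S$ and a string $z$ of $O(\ell^{1/j})$ bits, such that
\begin{enumerate}
\item every output satisfies $e[w]=s(ts)^m$ for some $m\geq0$, and
\item the words output together with $z=0$ are exactly those with $e[w]=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\{q\in eS\mid q\in qS,\ s\in qS\}$. This is a union of $\R$-classes, and it contains $e$ and $s$. The input consists of
\begin{itemize}
\item a weakly descending chain $C_0\geq_\R\cdots\geq_\R C_{|S|}$ of $\R$-classes in $Q$,
\item $|S|$ inputs for the code of Lemma~\ref{lem:Code}, whose bits $z$ together form our string $z$, and
\item elements $\lambda_i,\rho_i\in S$ and $q_i\in Q$ for $1\leq i\leq\ell$.
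\end{itemize}
Let $\kappa(i)$ be the number of codes with $\theta_i=1$. If $q_i\notin C_{\kappa(i)}$, replace $q_i$ by a fixed element of that class. Then enforce the equations
\[ e\lambda_1=q_1,\qquad q_\ell\rho_\ell=s,\qquad
q_i\rho_i\lambda_{i+1}=\begin{cases}q_{i+1}&\text{if }q_{i+1}\in q_iS,\\ stq_{i+1}&\text{otherwise,}\end{cases} \]
where $1\leq i<\ell$. Each $\lambda_i$ and each $\rho_i$ occurs in exactly one equation. Whenever an equation fails, we replace the ones occurring in it by a fixed solution. Solutions exist by the definition of $Q$ and because $SS=S$.

The $i$th letter of $w$ is $\lambda_i\rho_i$, which depends on boundedly many inputs. Multiplying from left to right gives $e[w]=(st)^ms=s(ts)^m$, where $m$ counts the uses of the second case. If $z=0$, then $\kappa$ is nondecreasing. In that case $q_{i+1}\in q_iS^1=q_iS$ for all $i$, so $m=0$.

Finally, suppose that $e[a_1\cdots a_\ell]=s$. Put $\lambda_i=\lambda(a_i)$, $\rho_i=\rho(a_i)$ and $q_i=ea_1\cdots a_{i-1}\lambda_i$. Then $q_i\varepsilon(a_i)=q_i$, so $q_i\in Q$. The $\R$-classes of the $q_i$ descend, and change fewer than $|S|$ times. They can thus be described by a chain and by codes with $z=0$. On this input nothing is replaced, and the output is $a_1\cdots a_\ell$.
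\end{proof}

\begin{lemma}
\label{lem:Middle}
Let $\pi=(I_1,\ldots,I_\ell)$ be a $d$-local program that is quiet at $f$. There is a map from $z$ and further inputs to words $w$ of length $\ell$, with locality bounded in terms of $d$ and $S$, such that always $f[w]=f\pi(z)$. For $z=0$, it produces every word of length $\ell$ with $f[w]=f$.
\end{lemma}

\begin{proof}
The further inputs are $a_1,\ldots,a_\ell\in S$ and elements $q_1,\ldots,q_{\ell-1}$ of the $\R$-class of $f$. Put $q_0=q_\ell=f$. Call position $i$ \emph{idle} if $I_i(z)=f$, and replace $q_i$ by $f$ unless both $i$ and $i+1$ are idle. Then, if $q_{i-1}a_i\neq q_i$, replace $a_i$ by a fixed solution of this equation.

A position $i$ that is not idle outputs $I_i(z)$. An idle position $i$ outputs $fa_i$ if it follows a position that is not idle, and $a_i$ otherwise. On a maximal idle interval from $i$ to $i'$ we have $fa_i\cdots a_{i'}=f$, and therefore $f[w]=f\pi(z)$. For $z=0$ every position is idle, and a word with $f[a_1\cdots a_\ell]=f$ is obtained by taking $q_i=fa_1\cdots a_i$.
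\end{proof}

\begin{proposition}
\label{prop:Sufficient}
Suppose that $P$ satisfies the $\HH$-insertion condition, and that for every idempotent $f$, the regular elements of $K_\HH(f)$ are OR-values at $f$. Then $W(P)$ has an $\NC$ proof system.
\end{proposition}

\begin{proof}
It suffices to consider large lengths $n$. Let $w\in W(P)$ have length $n$. By Lemma~\ref{lem:Idempotents}(1), it has a prefix $w_0$ and a suffix $w_4$, of lengths between $1$ and $|S|$, whose products $x$ and $y$ satisfy $xe=x$ and $gy=y$ for some idempotents $e$ and $g$.

Cut the rest into $c_S$ intervals of nearly equal length, in a way that depends only on its length. Apply Lemma~\ref{lem:Idempotents}(3) to their products. Let $w_2$ be the middle one of the three resulting factors, and $f$ its product. This gives $w=w_0w_1w_2w_3w_4$ with $|w_2|\geq n/(2c_S)$ and
\[ s=e[w_1]\in eSf,\qquad s'=[w_3]g\in fSg,\qquad xss'y=[w]\in P. \]
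The \emph{type} of $w$ consists of $w_0$, $w_4$, $e$, $f$, $g$, $s$, $s'$ and the lengths of the five parts. For each $n$ there are boundedly many types. It is thus enough to construct, for each type, a map of bounded locality whose range lies in $W(P)$ and contains all words of that type.

Take $u,t,t'$ from Lemma~\ref{lem:Absorb}, and a family $\pi$ of length $O(N^c)$ showing that $u$ is an OR-value. Choose an integer $j>c$. Generate $w_1$ by Lemma~\ref{lem:Side} with $s$ and $t$, and $w_3$ by the mirror image of that lemma with $s'$ and $t'$. Let $z$ be the concatenation of the two bit strings.

The string $z$ has $O(n^{1/j})$ bits, so the program $\pi$ on $z$ has length $o(n)$. Pad it with constant instructions $f$ to the length of $w_2$, and generate $w_2$ by Lemma~\ref{lem:Middle}. The composite map has bounded locality, and it produces every word of the given type.

If $z=0$, the product of the output is $xsfs'y=xss'y\in P$. If $z\neq0$, then for some $m,m'\geq0$ it is
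\[ x\,s(ts)^m\,u\,(s't')^{m'}s'\,y=xsus'y\in P. \qedhere \]
\end{proof}

Lemma~\ref{lem:Stable}, Corollary~\ref{cor:Kernel} and the two propositions give the main result of this section.

\begin{theorem}
\label{thm:General}
Let $L$ be any regular language. If all its accepting sets satisfy the $\Gr$-insertion condition, then $L$ has an $\NC$ proof system. If $L$ has an $\NC$ proof system, then all its accepting sets satisfy the $\Nil$-insertion condition. Both conditions are decidable.
\end{theorem}

\section{An Exact Characterization}
\label{sec:Exact}

Let $\Sol(S)$ be the class of solvable quotients of the maximal subgroups of $S$. Up to isomorphism it is finite and computable, so the $\Sol(S)$-insertion condition is decidable.

\begin{lemma}
\label{lem:DS}
If the local monoids of $S$ are in $\DS$, then every regular element $u$ of $K_{\Sol(S)}(f)$ is an OR-value at $f$.
\end{lemma}

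\begin{proof}
We use $R$, $k$, $V_h$ and $\equiv_h$ as in Lemma~\ref{lem:Congruence}, and write $\Omega_h=V_h/{\equiv_h}$. Call an edge $(h,a,h')$ \emph{live} if $pa\in R$ for some $p\in V_h$. In this case $pab=p$ for some $b\in h'Sh$, so there is a live edge in the opposite direction.

We claim that then $qa\in R$ for all $q\in V_h$. Choose $q'$ with $qq'q=q$. The element $i=hq'q$ is an idempotent of $hSh$ with $qi=q$ and $i\mathrel{\J}q$. Since $i\mathrel{\J}p\lej ab$ and $hSh\in\DS$, we get $iab\mathrel{\J}i$, and hence $iab\mathrel{\R}i$. Multiplying on the left by $q$ gives $qab\mathrel{\R}q$, which proves the claim.

By Lemma~\ref{lem:Congruence}, a live edge thus induces an injection $\Omega_h\to\Omega_{h'}$. The opposite live edge shows that this is a bijection.

The live loops at $f$ are closed under products, so they induce a group $\Gamma$ of permutations of $\Omega_f$. The idempotent $k$ gives a live loop and acts trivially. If the loop with value $a$ is live, then $kak$ acts in the same way, and it lies in $R\cap Sk$, which is the maximal subgroup $H$ with identity $k$. All elements of $H$ give live loops, so $\Gamma$ is a quotient of $H$.

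Let $g$ lie in the perfect core of $H$, and let $p\in V_f$. The family of Lemma~\ref{lem:Perfect} takes $pk$ to $pg$ at $z=0$ and fixes $pk$ elsewhere. By Lemma~\ref{lem:Sweep}(2), we have $p\equiv_fpk\equiv_fpg$. So the perfect core acts trivially, and $\Gamma\in\Sol(S)$.

For each $h\neq f$ with $V_h\neq\emptyset$, choose $p\in V_h$. Then $(f,p,h)$ is an edge, and it is live because $kp=p$. Let $\phi_h:\Omega_f\to\Omega_h$ be its bijection, and let $\phi_f$ be the identity. We compose maps from left to right. A live edge inducing $\psi:\Omega_h\to\Omega_{h'}$ gets the label $\phi_h\psi\phi_{h'}^{-1}$. This label is in $\Gamma$, since it equals $(\phi_h\psi\chi)(\phi_{h'}\chi)^{-1}$ for the bijection $\chi$ of any live edge from $h'$ to $f$. All other edges get the label $1$.

Some closed path at $f$ has value $u$ and label $1$. As $ku=u\in R$, all its edges are live, and its label takes the class of $k$ to that of $u$. Hence $k\equiv_fu$, and Lemma~\ref{lem:Congruence} applies.
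\end{proof}

\begin{theorem}
\label{thm:Exact}
Let $L$ be a regular language with stable semigroup $S$. Suppose that the local monoids of $S$ are in $\DS$, and that all groups in $\Sol(S)$ are nilpotent. Then $L$ has an $\NC$ proof system if and only if all its accepting sets satisfy the $\Sol(S)$-insertion condition. In particular, this is decidable.
\end{theorem}

\begin{proof}
Since $\Sol(S)\subset\Nil$, the condition is necessary by Theorem~\ref{thm:General}. It is sufficient by Lemma~\ref{lem:DS}, Proposition~\ref{prop:Sufficient} and Lemma~\ref{lem:Stable}.
\end{proof}

The theorem covers all commutative regular languages. The assumption on the maximal subgroups allows nilpotent groups, perfect groups and the symmetric groups of degree at least five. When all subgroups are trivial, the kernel is the whole local monoid, and the criterion becomes simpler.

\begin{corollary}
\label{cor:Aperiodic}
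Suppose that $S$ has only trivial subgroups and that its local monoids are in $\DS$. Then $L$ has an $\NC$ proof system if and only if, for every accepting set $P$ and every $P$-factorization $(x,e,s,f,y)$, there are $u\in fSf$ and $v\in eSe$ with $u,v\lej s$ and $xsuy,\,xvsy\in P$.
\end{corollary}

The hypothesis holds for the languages of dot-depth one \cite{Kn}, which include the locally testable and the piecewise testable languages. It also holds for the languages definable in two-variable first-order logic with order and successor \cite{TW}.

The conjecture of \cite{KLMS} (Conjecture~1 in the arXiv version) already fails in this class.

\begin{example}
Let $A=\{0,1,2\}$ and $L=0^*10^*\cup0^*2A^*\cup A^*20^*$. Let $\eta$ map $0^*$ to the identity, $0^*10^*$ to an element $a$, and every other word to the pair formed by its first and last nonzero letters. This monoid of six elements is its own stable semigroup, and Corollary~\ref{cor:Aperiodic} applies to it.

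If $f\neq1$, then $f$ lies in the minimal ideal, and $u=f$ works. If $f=1$, take $u=1$ when $s=1$, and $u=\eta(2)$ otherwise. Indeed, inserting a $2$ preserves membership in $0^*2A^*$ and in $A^*20^*$, and inserting it after the only nonzero letter gives a word of $A^*20^*$. The choice of $v$ is symmetric. So $L$ has an $\NC$ proof system.

Suppose that $L$ is a finite union of languages $pKq$, where $p,q$ are words and $K$ has a strongly connected automaton. For large $n$ we have $0^n10^n=pwq$ in one of them, with $p,q\in0^*$ and $w\in K$. Strong connectivity gives a word $r$ with $wrw\in K$. But the first and last nonzero letters of $pwrwq$ are two different occurrences of $1$, so this word is not in $L$, a contradiction. Coding the letters by $00$, $01$ and $11$ gives a binary counterexample in the same way.
\end{example}

\section{Solvable Groups}
\label{sec:Solvable}

We now show what is involved in removing the nilpotency assumption from Theorem~\ref{thm:Exact}.

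\begin{definition}
A group $G$ \emph{detects zero} if some efficient family $\pi$ over $G$ satisfies $\pi(z)\neq\pi(0)$ for all $z\neq0$.
\end{definition}

A language is in $\CC$ if and only if it is recognized by $1$-local programs of polynomial length over a solvable group \cite{BST,St}. Any function of boundedly many bits has a $\mathrm{MOD}_6$ circuit of bounded size, so $d$-local instructions give the same class. Negating the variables, we see that $\AND\in\CC$ if and only if some solvable group detects zero.

Consider words over the alphabet $\{0,1\}\times G$. A position is \emph{marked} if its first component is $1$, and the \emph{group product} of a word is the product of its second components. Let $L_G$ consist of the words with exactly one mark and group product $1$, together with the words with at least two marks and group product different from $1$. It is recognized by the monoid $\{1,a,a^2\}\times G$ with $a^3=a^2$. This monoid is its own stable semigroup, and its local monoids are in $\DG$.

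\begin{proposition}
\label{prop:LG}
The language $L_G$ has an $\NC$ proof system if and only if $G$ detects zero.
\end{proposition}

\begin{proof}
Suppose that it has one. Apply Lemmas~\ref{lem:Stable} and~\ref{lem:Hybrid}(1) with $r$ empty, $s=(a,1)$, and $x,e,f,y$ equal to the identity. The group component of $v(z)\,s\,u(z)$ is computed by an efficient family. It is $1$ at $z=0$. For $z\neq0$ the first component is $a^2$, so the group component is not $1$.

Conversely, let $\pi$ detect zero, normalized so that $\pi(0)=1$. The words with at least two marks and group product different from $1$ are easy to generate. The marks have a proof system by \cite{BDK}, and the group letters are $h_{i-1}^{-1}h_i$ for inputs $h_i\in G$ with $h_0=1$ and $h_n\neq1$.

For the remaining words, use Lemma~\ref{lem:Code} with $\ell=n-1$, and put $\theta_0=0$ and $\theta_n=1$. Choose $j$ so large that both $N$ and the length of $\pi$ are $o(n)$, and pad $\pi$ with identities to $(I_1,\ldots,I_n)$. Mark position $i$ if $\theta_{i-1}<\theta_i$. Also mark positions $2k-1$ and $2k$ whenever $z_k=1$. As in Kilian's randomization \cite{Ki}, let the $i$th group letter be $h_{i-1}^{-1}I_i(z)h_i$, now with $h_0=h_n=1$. For $z=0$ we obtain exactly the words with one mark and group product $1$. For $z\neq0$ there are at least two marks, and the group product is $\pi(z)\neq1$.
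\end{proof}

\begin{theorem}
\label{thm:CC}
The following are equivalent.
\begin{enumerate}
\item $\AND\notin\CC$.
\item A regular language whose stable semigroup $S$ has its local monoids in $\DG$ has an $\NC$ proof system if and only if all its accepting sets satisfy the $\Sol(S)$-insertion condition.
\item No language $L_G$ with $G$ solvable has an $\NC$ proof system.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:LG} shows that (1) and (3) are equivalent.

Assume (2), and let $G$ be solvable. In the monoid of $L_G$, label each edge by its group component. This shows that all kernel elements have group component $1$. The insertion condition then fails for $s=(a,1)$ with $x,e,f,y$ equal to the identity, and (3) follows.

Finally, assume (1). The condition in (2) is sufficient by Lemma~\ref{lem:DS} and Proposition~\ref{prop:Sufficient}. For necessity, suppose that $W(P)$ has an $\NC$ proof system, and let $(x,e,s,f,y)$ be a $P$-factorization. Take $\alpha$ and $\beta$ from Lemma~\ref{lem:Hybrid}(1). The programs $\hat\alpha$ and $\hat\beta$ of Lemma~\ref{lem:Label} together form an efficient family over a product of two solvable groups. This product does not detect zero. Hence there are $v_0\in K_\Sol(e)$ and $u_0\in K_\Sol(f)$ with $u_0\lej s$ and $xv_0su_0y\in P$.

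It remains to move the left factor to the right. Starting from $s_0=s$, repeat the argument to get $s_{i+1}=v_is_iu_i$ with $u_i\lej s_i$ and $xs_{i+1}y\in P$. Choose $i$ such that $s_i$ and $s_{i+2}$ lie in one $\J$-class $J$. Then $J$ contains $s_{i+1}$, $u_{i+1}$ and their product, so it is regular. Write
\[ V=v_i\cdots v_0,\qquad U=u_0\cdots u_i,\qquad c=sU. \]
From $s_{i+1}=Vc\lej c\lej u_i\lej s_i$ we get $c,Vc\in J$.

Choose $b\in fSe$ with $cbc=c$. Both $Vcb$ and the idempotent $cb$ lie in $J\cap eSe$, which is a group because $eSe\in\DG$. Thus $cbVcb=Vcb$, and multiplying by $c$ gives $c\,(bVc)=Vc$.

We also have $bVc\in K_\Sol(f)$. Given a labeling by a solvable group $G$, follow the edge $(f,b,e)$, then a closed path with value $V$ and label $1$, and then $(e,c,f)$. After that, follow the pair of edges $(f,b,e),(e,c,f)$ another $|G|-1$ times. This path has value $bVc$ and label $1$.

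So $u=UbVc$ lies in $K_\Sol(f)\subset K_{\Sol(S)}(f)$. It satisfies $u\lej s$ and $xsuy=xs_{i+1}y\in P$. The element $v$ is found symmetrically.
\end{proof}

The smallest group not covered by Theorem~\ref{thm:Exact} already leads to an open problem.

\begin{example}
The language $L_{S_3}$ has an $\NC$ proof system if and only if $\AND$ is an $\mathbb{F}_3$-linear combination of polynomially many functions $(-1)^{q(z)}$, with $q$ a polynomial of bounded degree over $\mathbb{F}_2$.

To see this, write $S_3=\mathbb{F}_3\rtimes\{\pm1\}$. The value of an efficient family is a pair $(\tau,\sigma)$, where $\sigma$ is one such function and $\tau$ is such a combination. If the value is the identity exactly at $z=0$, then $(1-\tau^2)(1+\sigma)/2$ is the indicator of $z=0$, which is $\AND$ of the negated variables. Conversely, the translation by $c(-1)^{q(z)}$ is computed by conjugating the translation by $c$ with a program for $(-1)^{q(z)}$, and these programs can be concatenated.

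The Constant Degree Hypothesis of \cite{BST} asserts that exponentially many terms are needed. To our knowledge, no superpolynomial lower bound has been proved.
\end{example}

\begin{example}
\label{ex:Fanout}
If $G$ is not solvable, then $L_G$ has an $\NC$ proof system by Lemma~\ref{lem:Perfect} and Proposition~\ref{prop:LG}. We show that it has none in which each input bit is read by boundedly many outputs.

Suppose it has one, and form $p(z)$ as in Lemma~\ref{lem:Hybrid} from the words with one mark and all group letters equal to $1$. Each variable affects boundedly many positions, and each position depends on boundedly many variables. We can therefore keep arbitrarily many variables whose sets of affected positions are disjoint. By Ramsey's theorem, we may further assume that $z_k$ affects positions $t_{k,1}<\cdots<t_{k,m}$ and writes the same group letters there for every $k$, and that the order of $t_{k,i}$ and $t_{l,j}$ depends only on $i$, $j$ and the order of $k$ and $l$.

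Call $i$ and $i+1$ \emph{linked} if $t_{l,i+1}<t_{k,i}$ for some $k,l$. The maximal linked runs of indices occupy successive regions of the word. If a link holds for $l<k$, then $t_{k,i}$ and $t_{k,i+1}$ both increase with $k$, and otherwise both decrease. So all links in a run $i,\ldots,j$ have one direction, say the first. Chaining them gives $t_{k,j}<t_{l,i}$ for $k<l$. Each run thus consists of consecutive copies of one word, one for each variable set to $1$. Setting exactly $|G|$ variables to $1$ gives at least two marks and group product $1$, which is impossible.
\end{example}

\section{Conclusions}

We have placed the regular languages with $\NC$ proof systems between two decidable classes, defined by the same insertion condition with different groups. For the languages of Theorem~\ref{thm:Exact}, this answers both the characterization question of \cite{BDK} and the decidability question of \cite{KLMS}. The characterization conjectured in \cite{KLMS} is false.

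Both questions remain open for arbitrary regular languages. By Proposition~\ref{prop:LG}, an explicit decision procedure would determine which solvable groups detect zero, and this is unknown even for $S_3$. The star-free languages outside Corollary~\ref{cor:Aperiodic} may be more accessible, since we know of no reduction of this kind for them.

\end{document}
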